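\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\lex{\mathrm{lex}}
\newcommand\cat{{}^\smallfrown}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\pfa{\textsf{\textup{PFA}}}
\newcommand\nmeetarrow{\mathrel{\overset{\wedge}{\longarrownot\longrightarrow}}}
\renewcommand\restriction{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
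\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\ssup}{ssup}
\DeclareMathOperator{\nxt}{next}

\title[Confluent walks and Aronszajn lines]{Confluent walks and non-structure\\for higher Aronszajn lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is proved that for every cardinal $\mu$ of uncountable cofinality, the existence of a $\mu^+$-Aronszajn line entails the existence of one with no $\mu^+$-Countryman subline.
It is also proved that if $\kappa\ge\aleph_2$ is the successor of a regular cardinal or is strongly inaccessible, then the class of special $\kappa$-Aronszajn lines is either empty or has no basis of size less than $2^\kappa$.
Under $\gch$, the two conclusions hold for every uncountable $\mu$ and every regular $\kappa\ge\aleph_2$.
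This extends the two main theorems of Inamdar and Rinot on higher Aronszajn lines.

The main tool is a count of the steps of walks on ordinals modulo large primes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The basis problem above $\aleph_1$}
Moore \cite{Moo06} proved from $\pfa$ that every $\aleph_1$-Aronszajn line has a Countryman subline, and that two lines form a basis for the $\aleph_1$-Aronszajn lines.
He also showed \cite{Moo08} that a weak form of club guessing refutes the first assertion.
More recently, Moore and Todor\v{c}evi\'c \cite{MT26} and Polymeris \cite{Pol26} showed that $\mathsf{MA}_{\aleph_1}$ is compatible with $2^{\aleph_1}$ many pairwise far Countryman lines.

Answering a question of Moore, Inamdar and Rinot proved that there is no such independence at $\aleph_2$.
They work with a partition relation $T\nmeetarrow[\kappa]^n_\theta$ for colourings of the meets of a tree, which is recalled in Definition~\ref{arrow}.

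\begin{fact}[{\cite[Theorems A and B]{IR24}}]\label{IR}
Let $\mu$ be regular and uncountable, and let $\kappa:=\mu^+$.
\begin{enumerate}[(1)]
\item Assume that $\mu$ is not ineffable and that a special $\kappa$-Aronszajn tree exists. Then some such tree of the form $T(\rho_0)$ satisfies $T(\rho_0)\nmeetarrow[\kappa]^n_\kappa$ for all $n$, and all bases for the special $\kappa$-Aronszajn lines have size $2^\kappa$.
\item If $\kappa$-Aronszajn lines exist, then one of them has no $\kappa$-Countryman subline.
\end{enumerate}
\end{fact}

They also announce the partition relation under $\square_\mu$, more generally under their principle $\square_<(\kappa)$, and in $\mathsf L$ at non-subtle cardinals carrying an Aronszajn tree.\footnote{Our references and comparisons are to the October 2024 version of \cite{IR24}. A later version is titled \emph{Non-structure theorems for higher Aronszajn lines}.}
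Further applications of such colourings appear in \cite{IR26a,IR26b}.

The restrictions in Fact~\ref{IR} come from its proof.
That proof needs a stationary set avoided by the $C$-sequence, and for Clause~(1) it needs club guessing that can be partitioned into infinitely many pieces.
Here we give an argument that needs neither.

\subsection{The main results}
Our first result removes the ineffability restriction from Fact~\ref{IR}(1), and adds all strongly inaccessible cardinals.

\begin{mainthm}\label{thma}
Suppose that $\kappa\ge\aleph_2$ is the successor of a regular cardinal, or is strongly inaccessible. The following are equivalent:
\begin{itemize}
\item A special $\kappa$-Aronszajn tree exists;
\item For some $C$-sequence over $\kappa$, the tree $T(\rho_0)$ is a special $\kappa$-Aronszajn tree, and $T(\rho_0)\nmeetarrow[\kappa]^n_\kappa$ for all positive $n<\omega$;
\item Every basis for the special $\kappa$-Aronszajn lines has size $2^\kappa$.
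\end{itemize}
\end{mainthm}

The second extends Fact~\ref{IR}(2) to singular cardinals, with no square principle or failure of reflection among the hypotheses.

\begin{mainthm}\label{thmb}
Suppose that $\mu$ is an uncountable cardinal such that $\cf(\mu)>\omega$ or $2^\mu=\mu^+$.
If $\mu^+$-Aronszajn lines exist, then one of them has no $\mu^+$-Countryman subline.
\end{mainthm}

If the lines are not required to be special, then $\square(\kappa)$ is sufficient.
By \cite{Tod87}, the next theorem therefore applies to every regular $\kappa\ge\aleph_2$ that is not weakly compact in $\mathsf L$.

\begin{mainthm}\label{thmc}
Suppose that $\kappa\ge\aleph_2$ is regular and $\square(\kappa)$ holds.
Then some $\kappa$-Aronszajn tree of the form $T(\rho_0)$ satisfies $T(\rho_0)\nmeetarrow[\kappa]^n_\kappa$ for all positive $n<\omega$.
In particular, there are $2^\kappa$ many pairwise far $\kappa$-Aronszajn lines.
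\end{mainthm}

Under $\gch$, we obtain the two conclusions about lines over the whole range.

\begin{mainthm}\label{thmd}
Assume $\gch$, and let $\kappa\ge\aleph_2$ be regular.
\begin{itemize}
\item If a special $\kappa$-Aronszajn tree exists, then every basis for the special $\kappa$-Aronszajn lines has size $2^\kappa$.
\item If $\kappa$ is a successor and $\kappa$-Aronszajn lines exist, then one of them has no $\kappa$-Countryman subline.
\end{itemize}
\end{mainthm}

From \cite{Moo08,IR24} we take the following plan.
Given a cofinal $B\s\kappa$, find several walks that start in $B$ and merge.
A single splitting below the point of merger then produces several meets of elements of $B$, and one of these should have the desired colour.

The new idea is that the lengths of the walks already provide enough variety.
Call a prime $q$ \emph{bad} if for some $B$, the walks that start in $B$ and merge all have the same length modulo $q$.
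Above $\aleph_1$ it is often possible to merge countably many walks at once, a feature we call \emph{confluence}.
In its presence, infinitely many bad primes would yield a set whose merging walks all have the very same length, which is absurd.
So almost all primes are good, and it follows that all residues occur modulo any product of distinct good primes.

\subsection{The remaining cases}
We do not know whether $\gch$ can be dropped from Theorem~\ref{thmd}.
By Theorems \ref{thmb} and~\ref{thmc}, a counterexample to its second bullet would be a $\kappa=\mu^+$ such that $\cf(\mu)=\omega$, $2^\mu>\mu^+$ and $\square(\kappa)$ fails.
A counterexample to the first would be the successor of a singular, or an inaccessible that is not a strong limit.
At successors of singulars, we do not derive the partition relation from a special tree alone, even under $\gch$.

\subsection{Organization of this paper}
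Section~\ref{sec2} recalls how colourings of trees give rise to lines.
Section~\ref{sec3} reviews walks and introduces confluence.
Section~\ref{sec4} contains the count modulo primes, and Section~\ref{sec5} turns it into colourings.
In Section~\ref{sec6}, we construct confluent $C$-sequences.
Section~\ref{sec7} deals with singular $\mu$ such that $2^\mu=\mu^+$.
The four theorems are derived in Section~\ref{sec8}.

\subsection{Notation and conventions}
The letter $\kappa$ always stands for a regular uncountable cardinal, and a \emph{cofinal set} is a cofinal subset of $\kappa$.
We write $E^\kappa_\lambda$ and $E^\kappa_{>\lambda}$ for the sets of ordinals below $\kappa$ of the indicated cofinalities.
For a set of ordinals $A$, let $\ssup(A):=\sup\{\alpha+1\mid\alpha\in A\}$, let $\acc^+(A)$ be the set of nonzero $\alpha<\ssup(A)$ with $\sup(A\cap\alpha)=\alpha$, and let $\acc(A):=A\cap\acc^+(A)$.
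The closure of $A$ in the class of ordinals is $\cl(A)$.
The length of a finite sequence $p$ is $|p|$.

\section{Lines from coloured trees}\label{sec2}
Our trees are downward closed subsets of ${}^{<\kappa}({}^{<\omega}\kappa)$, ordered by inclusion.
The \emph{meet} $s\wedge t$ is the longest common initial segment of $s$ and $t$.
A $\kappa$-\emph{Aronszajn tree} has height $\kappa$, levels of size less than $\kappa$, and no cofinal branch.
It is \emph{special} if it admits a regressive map each of whose fibers is a union of fewer than $\kappa$ antichains.
For $\kappa=\mu^+$, this is equivalent to being a union of $\mu$ antichains.

For sequences with values in a linear order, let $s<_\lex t$ iff $s\supsetneq t$, or $s$ is smaller at the first coordinate where the two differ.
This orders ${}^{<\omega}\kappa$, and then it orders our trees.
The set of extensions of any node is convex.

A $\kappa$-\emph{Aronszajn line} is a linear order of size $\kappa$ that contains neither $\kappa$, nor its reverse, nor a suborder of size $\kappa$ and density less than $\kappa$.
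It is \emph{special} if its partition tree is special.
A $\mu^+$-\emph{Countryman line} is a linear order $L$ of size $\mu^+$ such that $L\times L$ is a union of $\mu$ chains in the coordinatewise order.
Two lines of size $\kappa$ are \emph{far} if no order of size $\kappa$ embeds into both.
A \emph{basis} for a class of lines is a subclass such that every line in the class contains a copy of one of its members.
Bases are counted up to isomorphism, so their size is at most $2^\kappa$.

Given $c:T\rightarrow\theta$ and $A\s\theta$, let $<^A$ agree with $<_\lex$ on the pairs $\{s,t\}$ with $c(s\wedge t)\in A$, and with its reverse on the other pairs.

\begin{fact}[see {\cite{Tod84} and \cite[\S2]{IR24}}]\label{lines}
If $T$ is a (special) $\kappa$-Aronszajn tree, then $(T,<_\lex)$ and each $(T,<^A)$ are (special) $\kappa$-Aronszajn lines.
Every $\mu^+$-Countryman line is $\mu^+$-Aronszajn.
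\end{fact}

For $x,y\in{}^nT$, write $x\ll y$ iff every node of $x$ is shorter than every node of $y$.
A family is \emph{rapid} iff it is linearly ordered by $\ll$.

\begin{defn}[\cite{IR24}]\label{arrow}
Given $c:T\rightarrow\theta$, a family $S\s{}^nT$ \emph{attains} $\tau\in{}^n\theta$ iff there are $x\ll y$ in $S$ such that $x(k)<_\lex y(k)$ and $c(x(k)\wedge y(k))=\tau(k)$ for all $k<n$.
The relation $T\nmeetarrow[\kappa]^n_\theta$ holds iff there is a $c$ such that:
\begin{enumerate}[(1)]
\item every rapid $S\s{}^nT$ of size $\kappa$ attains every constant $\tau$;
\item for every $T'\in[T]^\kappa$, there is a rapid $S'\s{}^nT'$ of size $\kappa$ all of whose subfamilies of size $\kappa$ attain every $\tau\in{}^n\theta$.
\end{enumerate}
\end{defn}

\begin{lemma}[{\cite[\S2]{IR24}}]\label{far}
Suppose that $T$ is a $\kappa$-Aronszajn tree, $\theta$ is infinite, and $c$ witnesses $T\nmeetarrow[\kappa]^2_\theta$.
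Then the $2^\theta$ lines $(T,<^A)$ with $\emptyset\neq A\subsetneq\theta$ are pairwise far.
If $\kappa$ is a successor, then none of them has a $\kappa$-Countryman subline.
\end{lemma}
\begin{proof}
The graph of an injection between two subsets of $T$ of size $\kappa$ contains a rapid family of size $\kappa$.
Given $A\neq A'$, this family attains a constant from $A\mathbin\triangle A'$, so the injection does not carry $<^A$ to $<^{A'}$.

If $(T',<^A)$ were Countryman, then the family $S'$ of Clause~(2) would contain a chain of size $\kappa$.
But a chain cannot attain a $\tau$ with $\tau(0)\in A$ and $\tau(1)\notin A$.
\end{proof}

\section{$C$-sequences, walks and confluence}\label{sec3}
In a \emph{$C$-sequence} $\vec C=\langle C_\beta\mid\beta<\kappa\rangle$, each $C_\beta$ is a closed and cofinal subset of $\beta$.
The sequence is:
\begin{itemize}
\item \emph{weakly coherent} iff $|\{C_\beta\cap\epsilon\mid\beta<\kappa\}|<\kappa$ for all $\epsilon<\kappa$;
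\item \emph{$\mu$-bounded} iff $\otp(C_\beta)\le\mu$ for all $\beta$;
\item \emph{nontrivial} iff every club in $\kappa$ has a proper initial segment that is contained in no $C_\beta$.
\end{itemize}
The walk \cite{Tod87} from $\beta$ to $\xi<\beta$ steps to $\min(C_\beta\setminus\xi)$, and continues in this way until it reaches $\xi$.
It is recorded by
$$\rho_0(\xi,\beta):=\langle\otp(C_\beta\cap\xi)\rangle\cat\rho_0(\xi,\min(C_\beta\setminus\xi)),\qquad\rho_0(\xi,\xi):=\emptyset.$$
Thus $|\rho_0(\xi,\beta)|=1$ iff $\xi\in C_\beta$.
Put $\rho_{0\beta}:=\langle\rho_0(\xi,\beta)\mid\xi<\beta\rangle$, and let $T(\rho_0)$ be the tree of all initial segments of these sequences.

\begin{fact}[Todor\v{c}evi\'c; see {\cite[Chapter 6]{Tod07} and \cite[\S\S4, 5, 7]{IR24}}]\label{tree}
Suppose that $\vec C$ is weakly coherent.
\begin{enumerate}[(1)]
\item If $\vec C$ is nontrivial, then $T(\rho_0)$ is a $\kappa$-Aronszajn tree.
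\item If for club many $\delta$ we have $\otp(C_\eta\cap\delta)<\delta$ for all $\eta\ge\delta$, then $\vec C$ is nontrivial and $T(\rho_0)$ is special.
This applies whenever $\kappa=\mu^+$ and $\vec C$ is $\mu$-bounded.
\end{enumerate}
\end{fact}

The next two lemmas are standard.

\begin{lemma}\label{last}
Let $\gamma\le\beta<\kappa$ with $\gamma\in\acc(\kappa)$.
There are $\epsilon<\gamma$, a finite sequence $p$, and an $\eta\in[\gamma,\beta]$ with $\sup(C_\eta\cap\gamma)=\gamma$, such that for every $\xi\in[\epsilon,\gamma)$, the walk from $\beta$ to $\xi$ reaches $\eta$ after $|p|$ steps, and $\rho_0(\xi,\beta)=p\cat\rho_0(\xi,\eta)$.
\end{lemma}
\begin{proof}
By induction on $\beta$. If $\sup(C_\beta\cap\gamma)=\gamma$, take $\eta:=\beta$.
Otherwise, for all large $\xi<\gamma$, the first step goes to $\min(C_\beta\setminus\gamma)$ and records $\otp(C_\beta\cap\gamma)$.
\end{proof}

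\begin{lemma}\label{gap}
If $\vec C$ is nontrivial and $B$ is cofinal, then for all large enough $\epsilon<\kappa$, the set $\{\min(C_\beta\setminus\epsilon)\mid\epsilon<\beta\in B\}$ is cofinal.
\end{lemma}
\begin{proof}
The conclusion passes from $\epsilon$ to larger ordinals, so if the lemma fails, then for every $\epsilon$ the set has a bound $g(\epsilon)<\kappa$.
Let $D$ be the club of nonzero limit ordinals closed under $g$.
Then $D\cap\beta\s C_\beta$ for all $\beta\in B$, contradicting nontriviality.
\end{proof}

\begin{defn}
The \emph{depth} $\ell(t)$ of a nonempty $t\in T(\rho_0)$ is the least $l<\omega$ such that $\{\xi\in\dom(t)\mid |t(\xi)|=l\}$ is cofinal in $\dom(t)$. Put $\ell(\emptyset):=0$.
\end{defn}

Such an $l$ exists. This is clear at successor levels, and at limit levels the number $|p|+1$ from Lemma~\ref{last} is an example.

\begin{defn}
For $t\in T(\rho_0)$, write $t\rhd^p_\epsilon\gamma$ iff $\epsilon<\gamma\le\dom(t)$ and
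$$t(\xi)=p\cat\rho_0(\xi,\gamma)\quad\text{for all }\xi\in[\epsilon,\gamma).$$
For an ordinal $\beta$, write $\beta\rhd^p_\epsilon\gamma$ iff $\rho_{0\beta}\rhd^p_\epsilon\gamma$.
For cofinal sets $B$ and $\Gamma$, write $B\rhd^p\Gamma$ iff there is an $\epsilon<\kappa$ such that for every $\gamma\in\Gamma$ above $\epsilon$, some $\beta\in B$ satisfies $\beta\rhd^p_\epsilon\gamma$.
\end{defn}

The following observations will be used without mention.
\begin{itemize}
\item If $t\rhd^p_\epsilon\gamma$, then $p\in{}^{<\omega}(\epsilon+1)$. So once $\epsilon$ is fixed, finitely many such $p$'s can be stabilized by the pigeonhole principle.
\item The relation $t\rhd^p_\epsilon\gamma$ persists when $\epsilon$ is increased below $\gamma$.
\item If $t\rhd^p_\epsilon\gamma\rhd^u_\epsilon\delta$, then $t\rhd^{p\cat u}_\epsilon\delta$. Likewise, $B\rhd^p\Gamma\rhd^u\Delta$ implies $B\rhd^{p\cat u}\Delta$.
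\end{itemize}

\begin{defn}
A \emph{selection} is a sequence $\vec b=\langle b_\delta\mid\delta<\kappa\rangle$ in which each $b_\delta$ is a countable subset of $\kappa\setminus\delta$.
Let $\Gamma_\epsilon(\vec b)$ be the set of $\gamma\in(\epsilon,\kappa)$ for which there is a $\delta\ge\gamma$ such that every $\beta\in b_\delta$ satisfies $\beta\rhd^p_\epsilon\gamma$ for some $p$.

We say that $\vec C$ is \emph{confluent} iff for every selection $\vec b$, some $\Gamma_\epsilon(\vec b)$ is cofinal.
\end{defn}

Confluence will give $\omega$ colours. To get $\kappa$ colours, we store information at the points of merger.
Fix, for the rest of the paper, a partition $\langle Z_\sigma\mid\sigma\in{}^{<\omega}\kappa\rangle$ of $\kappa$ into cofinal sets.

\begin{defn}
An ordinal $\gamma\in\acc(\kappa)$ is \emph{$\sigma$-marked} iff there is an $\epsilon<\gamma$ such that $\max(C_\gamma\cap\xi)$ exists and lies in $Z_\sigma$ for every $\xi\in[\epsilon,\gamma)\cap\acc^+(Z_\sigma)\setminus C_\gamma$.

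We say that $\vec C$ is \emph{strongly confluent} iff for every selection $\vec b$ and every $\sigma$, some $\Gamma_\epsilon(\vec b)$ contains stationarily many $\sigma$-marked ordinals.
\end{defn}

\section{Counting steps modulo primes}\label{sec4}
In this section and the next, $\vec C$ is a weakly coherent, nontrivial and confluent $C$-sequence over $\kappa$, and $T:=T(\rho_0)$.

\begin{lemma}\label{twolengths}
For every cofinal $B$, there are a cofinal $\Gamma$ and sequences $p,p'$ of different lengths such that $B\rhd^p\Gamma$ and $B\rhd^{p'}\Gamma$.
\end{lemma}
\begin{proof}
If $\gamma=\min(C_\beta\setminus\epsilon)>\epsilon$, then $\beta\rhd^{\langle\otp(C_\beta\cap\epsilon)\rangle}_\epsilon\gamma$.
So, by repeated use of Lemma~\ref{gap}, there are cofinal sets $B_m$ and sequences $p_m$ of length $m$ such that $B\rhd^{p_m}B_m$ for all $m<\omega$.

Let $b_\delta:=\{\min(B_m\setminus\delta)\mid m<\omega\}$, and fix an $\epsilon$ for which $\Gamma_\epsilon(\vec b)$ is cofinal.
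Find a cofinal $\Gamma'\s\Gamma_\epsilon(\vec b)$ and a $u$ with $B_0\rhd^u\Gamma'$.
Put $m:=|u|+1$, and find a cofinal $\Gamma\s\Gamma'$ and a $u'$ with $B_m\rhd^{u'}\Gamma$.
Then $p:=u$ and $p':=p_m\cat u'$ are as required.
\end{proof}

\begin{defn}
A prime $q$ is \emph{good} iff for every cofinal $B$, there are a cofinal $\Gamma$ and $p,p'$ such that $B\rhd^p\Gamma$, $B\rhd^{p'}\Gamma$ and $|p|\not\equiv|p'|\pmod q$.
Otherwise, it is \emph{bad}.
A \emph{good modulus} is a product of finitely many distinct good primes.
\end{defn}

The following is the key lemma of the paper.

\begin{lemma}\label{primes}
There are only finitely many bad primes.
\end{lemma}
\begin{proof}
Suppose that $Q$ is an infinite set of bad primes, and for each $q\in Q$ let $B_q$ be a witness.
Apply confluence to $b_\delta:=\{\min(B_q\setminus\delta)\mid q\in Q\}$.
This gives an $\epsilon$, a cofinal $\Gamma$, and sequences $p_{\gamma,q}$ for $\gamma\in\Gamma$ and $q\in Q$, such that $\beta\rhd_\epsilon^{p_{\gamma,q}}\gamma$ for some $\beta\in B_q$.

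Consider the group $G:=\prod_{q\in Q}\mathbb Z/q\mathbb Z$, and define $\phi:\Gamma\rightarrow G$ by
$$\phi(\gamma):=\langle |p_{\gamma,q}|\bmod q\mid q\in Q\rangle.$$
As $Q$ is infinite, the diagonal map from $\mathbb Z$ to $G$ is injective, and we identify $\mathbb Z$ with its image.
Let $V\s G$ meet each coset of $\mathbb Z$ exactly once.
The countably many sets $V+z$, for $z\in\mathbb Z$, cover $G$.
So, after shrinking $\Gamma$, the image of $\phi$ lies in one of them. Consequently:
\begin{equation}\tag{$*$}
\text{for all }\gamma,\gamma'\in\Gamma,\text{ if }\phi(\gamma)-\phi(\gamma')\in\mathbb Z\text{, then }\phi(\gamma)=\phi(\gamma').
\end{equation}

By Lemma~\ref{twolengths}, fix a cofinal $\Delta$ and $u,u'$ of different lengths such that $\Gamma\rhd^u\Delta$ and $\Gamma\rhd^{u'}\Delta$.
Increasing $\epsilon$ and discarding an initial segment of $\Delta$, we may choose for each $\delta\in\Delta$ ordinals $\gamma_\delta,\gamma'_\delta\in\Gamma$ with $\gamma_\delta\rhd^u_\epsilon\delta$ and $\gamma'_\delta\rhd^{u'}_\epsilon\delta$.
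By $(*)$, $\phi(\gamma_\delta)+|u|\neq\phi(\gamma'_\delta)+|u'|$, so there is a $q\in Q$ such that
$$|p_{\gamma_\delta,q}|+|u|\not\equiv|p_{\gamma'_\delta,q}|+|u'|\pmod q.$$
Shrink $\Delta$ so that $q$, $p:=p_{\gamma_\delta,q}$ and $p':=p_{\gamma'_\delta,q}$ do not depend on $\delta$.
Then $B_q\rhd^{p\cat u}\Delta$ and $B_q\rhd^{p'\cat u'}\Delta$, contradicting the choice of $B_q$.
\end{proof}

\begin{lemma}\label{residues}
For every good modulus $m$ and every cofinal $B$, there are a cofinal $\Gamma$ and $\langle p_i\mid i<m\rangle$ such that $B\rhd^{p_i}\Gamma$ and $|p_i|\equiv i\pmod m$ for all $i<m$.
\end{lemma}
\begin{proof}
For a cofinal $\Gamma$, let $R(\Gamma):=\{|p|\bmod m\mid B\rhd^p\Gamma\}$.
Choose $\Gamma$ so that $R:=R(\Gamma)$ has the largest possible size.
As $0\in R(B)$, the set $R$ is nonempty.

Let $q$ be a prime factor of $m$.
Since $q$ is good, there are $\Delta,u,u'$ with $\Gamma\rhd^u\Delta$, $\Gamma\rhd^{u'}\Delta$ and $q\nmid|u|-|u'|$.
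Both $R+|u|$ and $R+|u'|$ are subsets of $R(\Delta)$, so by maximality they are equal.
Thus the stabilizer of $R$ in $\mathbb Z/m\mathbb Z$ contains $|u|-|u'|$, and is not contained in the subgroup of index $q$.
This holds for each $q$, so the stabilizer is the whole group, and hence so is $R$.
\end{proof}

\section{Strong colourings of $T(\rho_0)$}\label{sec5}
Call $(\alpha,\beta)$ an \emph{increasing pair} iff $\alpha<\beta$ and $\rho_{0\alpha}<_\lex\rho_{0\beta}$.
In this case, neither of $\rho_{0\alpha},\rho_{0\beta}$ extends the other.
As $(T,<_\lex)$ has no decreasing $\kappa$-sequence, every cofinal set contains an increasing pair.

\begin{defn}\label{aligned}
A family $\langle x_\gamma\mid\gamma\in\Gamma\rangle$ of elements of ${}^nT$, indexed by a cofinal set, is \emph{aligned} above $\epsilon$ with \emph{stems} $\langle p_k\mid k<n\rangle$ iff for every $k<n$:
\begin{enumerate}[(a)]
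\item $x_\gamma(k)\rhd^{p_k}_\epsilon\gamma$ for all $\gamma\in\Gamma$;
\item $x_\gamma(k)\restriction\epsilon$ and $\rho_{0\gamma}\restriction(\epsilon+1)$ do not depend on $\gamma$;
\item $\dom(x_\gamma(k))<\gamma'$ for all $\gamma<\gamma'$ in $\Gamma$.
\end{enumerate}
\end{defn}

A family satisfying (a) becomes aligned after shrinking $\Gamma$.
An aligned family is rapid, and its cofinal subfamilies are aligned with the same stems.
The next lemma plays the role of \cite[Lemma~3.3]{Moo08} and \cite[Lemma~8.1]{IR24}.

\begin{lemma}\label{transfer}
Given a family as in Definition~\ref{aligned}, let $(\gamma,\gamma')$ be an increasing pair from $\Gamma$.
Put $r:=\rho_{0\gamma}\wedge\rho_{0\gamma'}$ and $t_k:=x_\gamma(k)\wedge x_{\gamma'}(k)$. For every $k<n$:
\begin{itemize}
\item $x_\gamma(k)<_\lex x_{\gamma'}(k)$ and $\epsilon<\dom(t_k)=\dom(r)<\gamma$;
\item $t_k(\xi)=p_k\cat r(\xi)$ for all $\xi\in[\epsilon,\dom(r))$, so that $\ell(t_k)=|p_k|+\ell(r)$.
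\end{itemize}
\end{lemma}
\begin{proof}
By (b), $\zeta:=\dom(r)$ lies in $(\epsilon,\gamma)$.
By (a) and (b), the nodes $x_\gamma(k)$ and $x_{\gamma'}(k)$ agree below $\zeta$, and their values at $\zeta$ are $p_k\cat\rho_0(\zeta,\gamma)<_\lex p_k\cat\rho_0(\zeta,\gamma')$.
\end{proof}

\begin{cor}\label{depth}
For every good modulus $m$ and every $j<m$, every cofinal $B$ contains an increasing pair $(\alpha,\beta)$ such that $\ell(\rho_{0\alpha}\wedge\rho_{0\beta})\equiv j\pmod m$.
\end{cor}
\begin{proof}
Lemma~\ref{residues} yields an aligned family of $m$-tuples from $\{\rho_{0\beta}\mid\beta\in B\}$ whose stems satisfy $|p_i|\equiv i\pmod m$.
Applying Lemma~\ref{transfer} to any increasing pair of indices, we get $m$ increasing pairs from $B$ whose meets have depths $|p_i|+\ell(r)$ for $i<m$.
\end{proof}

\begin{lemma}\label{getaligned}
\begin{enumerate}[(1)]
\item Every rapid $S\s{}^nT$ of size $\kappa$ contains an aligned family.
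\item For every $T'\in[T]^\kappa$, there is an aligned family in ${}^nT'$ whose stems have pairwise distinct lengths.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $\delta$, pick $y_\delta\in S$ all of whose nodes have height at least $\delta$, and pick $\beta^k_\delta$ with $y_\delta(k)\s\rho_{0\beta^k_\delta}$.
Let $b_\delta:=\{\beta^k_\delta\mid k<n\}$, and fix an $\epsilon$ for which $\Gamma_\epsilon(\vec b)$ is cofinal.
If $\delta$ witnesses that $\gamma\in\Gamma_\epsilon(\vec b)$, then for each $k$ there is a $p_k$ with $y_\delta(k)\rhd^{p_k}_\epsilon\gamma$.
Put $x_\gamma:=y_\delta$, stabilize the $p_k$'s, and shrink.

(2) By (1) for $1$-tuples, there is an aligned family $\langle y_\beta\mid\beta\in B\rangle$ in $T'$, say with stem $p$.
By Lemmas \ref{primes} and~\ref{residues}, there are a cofinal $\Gamma$ and $u_0,\dots,u_{n-1}$ of distinct lengths with $B\rhd^{u_k}\Gamma$.
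For large $\gamma\in\Gamma$, let $x_\gamma(k):=y_\beta$, where $\beta$ is the witness to $B\rhd^{u_k}\Gamma$ at $\gamma$.
After shrinking, this family is aligned with stems $p\cat u_k$.
\end{proof}

We also need a variant of a lemma from \cite[\S3.2]{IR24}, where it is credited to Meiri.

\begin{lemma}\label{crt}
For every positive $n<\omega$, there is an $f:\omega\rightarrow\omega$ with the following property.
Suppose that $z,\tau\in{}^n\omega$, and that $z(k)=z(k')$ implies $\tau(k)=\tau(k')$.
Then there are a good modulus $m$ and a $j<m$ such that $f(z(k)+i)=\tau(k)$ for all $k<n$ and all $i<\omega$ with $i\equiv j\pmod m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{primes}, let $q_0<q_1<\cdots$ be good primes above $n$.
Fix $g:\omega\rightarrow\omega$ in which every finite sequence occurs infinitely often as a block of consecutive values.
Let $f(a):=g(e)$ for the least $e$ such that $q_e$ divides $a$, and let $f(a):=0$ if there is no such $e$.

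Given $z$ and $\tau$, choose $e$ such that $q_e>\max_k z(k)$ and $g(e+k)=\tau(k)$ for all $k<n$.
Put $m:=q_0\cdots q_{e+n-1}$.
As all these primes exceed $n$, the Chinese remainder theorem gives a $j<m$ such that for every $k<n$, the number $z(k)+j$ is divisible by $q_{e+k}$ and by none of $q_0,\dots,q_{e-1}$.
If it is also divisible by $q_{e+k'}$ for some $k'<n$, then this prime divides $z(k)-z(k')$, so that $z(k)=z(k')$ and $g(e+k')=\tau(k)$.
\end{proof}

\begin{thm}\label{colouring}
Let $\vec C$ be a weakly coherent, nontrivial $C$-sequence over $\kappa$, and let $n$ be a positive integer.
\begin{enumerate}[(1)]
\item If $\vec C$ is confluent, then $T(\rho_0)\nmeetarrow[\kappa]^n_\omega$.
\item If $\vec C$ is strongly confluent, then $T(\rho_0)\nmeetarrow[\kappa]^n_\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
Say that $\tau$ \emph{fits} an aligned family with stems $p_k$ iff $|p_k|=|p_{k'}|$ implies $\tau(k)=\tau(k')$.
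By Lemma~\ref{getaligned}, it suffices to find a colouring under which every aligned family attains every $\tau$ that fits it.

Let $f$ be given by Lemma~\ref{crt}.
Apply that lemma with $z(k):=|p_k|$, then apply Corollary~\ref{depth} to the index set, and then Lemma~\ref{transfer}. This gives:
\begin{itemize}
\item[$(\dagger)$] If $\tau\in{}^n\omega$ fits an aligned family $\langle x_\gamma\mid\gamma\in\Gamma\rangle$, then $\Gamma$ contains an increasing pair $(\gamma,\gamma')$ such that $f(\ell(x_\gamma(k)\wedge x_{\gamma'}(k)))=\tau(k)$ for all $k<n$.
\end{itemize}
So $f\circ\ell$ witnesses Clause~(1).

For Clause~(2), view $f$ as a map to $\omega\times\omega$.
Given $t\in T$, let $(i,j):=f(\ell(t))$, and let $\sigma$ be such that
$$\sup\{\zeta\in\dom(t)\mid|t(\zeta)|=i\}\in Z_\sigma.$$
Put $c(t):=\sigma(j)$ if $j<|\sigma|$, and $c(t):=0$ otherwise.

Let $\langle y_\beta\mid\beta\in B\rangle$ be aligned above $\epsilon_0$ with stems $p_k$, and let $\tau\in{}^n\kappa$ fit it.
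Choose $\sigma\in{}^{<\omega}\kappa$ with $\sigma(|p_k|)=\tau(k)$ for all $k$.
Apply strong confluence to $\sigma$ and $b_\delta:=\{\min(B\setminus\delta)\}$.
Using Fodor's lemma, we get a stationary $\Gamma$, an $\epsilon\ge\epsilon_0$ and a sequence $u$ such that for every $\gamma\in\Gamma$:
\begin{itemize}
\item $\epsilon$ witnesses that $\gamma$ is $\sigma$-marked;
\item there is a $\beta_\gamma\in B$ with $\beta_\gamma\rhd^u_\epsilon\gamma$.
\end{itemize}
By Fodor's lemma again, we may assume that $\min(C_\gamma\setminus\epsilon)$ has a constant value $\iota$ on $\Gamma$.
By Lemma~\ref{gap}, fix $\xi\in\acc^+(Z_\sigma)$ above $\iota$ such that $\{\min(C_\gamma\setminus\xi)\mid\xi<\gamma\in\Gamma\}$ is cofinal.
Now shrink $\Gamma$ to a cofinal set, securing in turn that:
\begin{itemize}
\item $\xi<\gamma<\min(C_{\gamma'}\setminus\xi)$ for all $\gamma<\gamma'$ in $\Gamma$;
\item $\rho_{0\gamma}\restriction\xi$ does not depend on $\gamma$;
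\item $\langle y_{\beta_\gamma}\mid\gamma\in\Gamma\rangle$ is aligned above $\epsilon$ with stems $p_k\cat u$.
\end{itemize}

Put $i_k:=|p_k|+|u|+1$.
By $(\dagger)$, there is an increasing pair $(\gamma,\gamma')$ from $\Gamma$ such that the meets $t_k:=y_{\beta_\gamma}(k)\wedge y_{\beta_{\gamma'}}(k)$ satisfy $f(\ell(t_k))=(i_k,|p_k|)$ for all $k<n$.

Let $k<n$. By Lemma~\ref{transfer}, $\xi\le\dom(t_k)<\gamma$, and for every $\zeta\in[\epsilon,\dom(t_k))$,
$$|t_k(\zeta)|=i_k\iff|\rho_0(\zeta,\gamma')|=1\iff\zeta\in C_{\gamma'}.$$
Now $C_{\gamma'}$ contains $\iota\in[\epsilon,\xi)$ and misses $[\xi,\gamma]$.
So the supremum in the definition of $c(t_k)$ is $\max(C_{\gamma'}\cap\xi)$, which lies in $Z_\sigma$.
Therefore $c(t_k)=\sigma(|p_k|)=\tau(k)$.
\end{proof}

\begin{remark}
The $n$ meets produced above all have the same height.
So we obtain the stronger relation denoted by $T\nmeetarrow[\kappa]^{n,1}_\theta$ in \cite{IR24}.
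\end{remark}

\section{Getting confluent $C$-sequences}\label{sec6}
For a closed and cofinal subset $C$ of an ordinal $\beta<\kappa$, let
$$C[\sigma,\epsilon]:=C\cup\big(\beta\cap\{\min(Z_\sigma\setminus(\alpha+1))\mid\alpha\in C\setminus\epsilon\}\big).$$
This adds nothing below $\min(C)$, and at most one point between any two successive points of $C$.
So the new set is closed and has the same accumulation points.
If $\gamma>\epsilon$ is a limit ordinal and $C_\gamma$ has the form $C[\sigma,\epsilon]$, then $\gamma$ is $\sigma$-marked, as witnessed by $\min(C\setminus\epsilon)+1$.

\subsection{From points of coherence}
The marks in the next proof come from Solovay's argument for splitting stationary sets (cf.~\cite{Rin14}).

\begin{thm}\label{coherent}
Suppose that $\vec C$ is a weakly coherent, nontrivial $C$-sequence over $\kappa$.
Suppose that $\Sigma\s E^\kappa_{>\omega}$ is stationary, and that $C_\eta\cap\gamma=C_\gamma$ whenever $\gamma\in\Sigma\cap\acc(C_\eta)$.
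Then there is a weakly coherent, nontrivial and strongly confluent $C$-sequence over $\kappa$.
If $\vec C$ is $\mu$-bounded for an infinite cardinal $\mu$, then so is the new sequence.
\end{thm}
\begin{proof}
For $\epsilon<\kappa$, let $I_\epsilon$ be the set of $\iota$ such that $\min(C_\gamma\setminus\epsilon)=\iota$ for stationarily many $\gamma\in\Sigma$.
By Fodor's lemma, there is a club $D_\epsilon$ such that $\min(C_\gamma\setminus\epsilon)\in I_\epsilon$ for all $\gamma\in\Sigma\cap D_\epsilon$.
Lemma~\ref{gap}, applied to $\Sigma\cap\bigtriangleup_{\epsilon<\kappa}D_\epsilon$, gives an $\epsilon^*$ for which $I_{\epsilon^*}$ is cofinal.
Fix $\pi:\kappa\rightarrow{}^{<\omega}\kappa$ that maps $I_{\epsilon^*}$ onto ${}^{<\omega}\kappa$.
Let $C^\bullet_\beta:=C_\beta$ for $\beta\le\epsilon^*$, and otherwise let
$$C^\bullet_\beta:=C_\beta[\pi(\min(C_\beta\setminus\epsilon^*)),\epsilon^*].$$
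Nontriviality is preserved because the accumulation points are unchanged, and $\mu$-boundedness is clearly preserved.
For $\gamma\le\beta$, the set $C^\bullet_\beta\cap\gamma$ depends only on $\gamma$ and $C_\beta\cap\gamma$.
So weak coherence and the hypothesis on $\Sigma$ are preserved as well.
From now on we walk along $\vec C^\bullet$.
For every $\sigma$, stationarily many elements of $\Sigma$ are $\sigma$-marked.

Let $\vec b$ be a selection, let $\gamma\in\Sigma$, and let $\beta\in b_\gamma$.
The ordinal $\eta$ of Lemma~\ref{last} satisfies $C^\bullet_\eta\cap\gamma=C^\bullet_\gamma$, so that $\rho_{0\eta}\restriction\gamma=\rho_{0\gamma}$.
Thus $\beta\rhd^p_\epsilon\gamma$ for some $p$ and $\epsilon<\gamma$.
As $\cf(\gamma)>\omega$, one $\epsilon<\gamma$ works for all of $b_\gamma$, and then $\gamma\in\Gamma_\epsilon(\vec b)$.
Strong confluence now follows from Fodor's lemma.
\end{proof}

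\subsection{At inaccessibles}
Here we use two techniques of Shelah (see \cite[Chapter~III]{She94} and \cite{ES09}).
One is guessing clubs by points of large cofinality, and the other is making a $C$-sequence swallow the guesses.
We include a proof of the form of guessing that we need.
For $\alpha\in\acc(\kappa)$, fix a club $e_\alpha$ in $\alpha$ of order-type $\cf(\alpha)$.

\begin{lemma}[essentially Shelah]\label{guess}
Suppose that $\kappa$ is inaccessible and $\lambda<\kappa$ is regular and uncountable.
Then there are a cardinal $\chi(\lambda)<\kappa$ and sets $h_\delta\in[\delta]^{\le\chi(\lambda)}$, for $\delta\in E^\kappa_\lambda$, such that for every club $D\s\kappa$, some $\delta\in D\cap E^\kappa_\lambda$ satisfies $\sup\{\cf(\gamma)\mid\gamma\in h_\delta\cap D\}=\delta$.
\end{lemma}
\begin{proof}
Suppose not. We construct a decreasing sequence of clubs, starting with $D_0:=\acc(\kappa)$.
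Given $D_0,\dots,D_n$ and an infinite cardinal $\chi<\kappa$, let $h^n(\delta,\chi)$ be the smallest set that has $\delta$ as an element, is closed under $\alpha\mapsto\sup(D_i\cap\alpha)$ for each $i\le n$, and includes $e_\alpha$ for each of its limit elements $\alpha$ with $\omega\le\cf(\alpha)\le\chi$.
Its size is at most $\chi$.
So for each $\chi$, some club is a counterexample for the sets $h^n(\delta,\chi)\cap\delta$.
A diagonal intersection yields a club $D_{n+1}\s D_n$ such that for all $\delta\in D_{n+1}\cap E^\kappa_\lambda$ and all $\chi<\delta$, the cofinalities of the elements of $h^n(\delta,\chi)\cap D_{n+1}\cap\delta$ are bounded below $\delta$.

Let $D:=\bigcap_nD_n$, and pick $\delta\in D\cap E^\kappa_\lambda$ above $\lambda$ with $\sup\{\cf(\xi)\mid\xi\in D\cap\delta\}=\delta$.
Choose cardinals $\lambda=\chi_0\le\chi_1\le\cdots$ below $\delta$ such that, writing $h^n:=h^n(\delta,\chi_n)$, every element of $h^n\cap D_{n+1}$ has cofinality at most $\chi_{n+1}$.
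As $\cf(\delta)>\omega$, there is a $\xi\in D\cap\delta$ with $\cf(\xi)>\sup_n\chi_n$.

Put $\gamma_n:=\min(h^n\setminus\xi)$.
If $\gamma_n>\xi$, then $\sup(D_n\cap\gamma_n)\in h^n\setminus\xi$, so it equals $\gamma_n$.
Hence $\gamma_n\in D_n$ in any case.
The sets $h^n$ increase, so $\gamma_n=\gamma_{n+1}$ for some $n$.
Then $\gamma_n\in h^n\cap D_{n+1}$, so that $\cf(\gamma_n)\le\chi_{n+1}$.
It follows that $\gamma_n>\xi$ and $e_{\gamma_n}\s h^{n+1}$.
But then $\gamma_{n+1}<\gamma_n$.
\end{proof}

\begin{thm}\label{inaccessible}
If $\kappa$ is strongly inaccessible and not Mahlo, then there is a weakly coherent, nontrivial and strongly confluent $C$-sequence over $\kappa$ for which $T(\rho_0)$ is special.
\end{thm}
\begin{proof}
Use Lemma~\ref{guess} for each $\lambda$ to fix $\chi(\lambda)$ and $\langle h_\delta\mid\delta\in E^\kappa_{>\omega}\rangle$.
Let $J$ consist of all $A\s\kappa$ for which there are a club $D$ and an infinite $\lambda<\kappa$ such that
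$$\sup\{\cf(\gamma)\mid\gamma\in h_\delta\cap D\cap A\}<\delta\quad\text{for all }\delta\in D\cap E^\kappa_{>\lambda}.$$
Then $\kappa\notin J$, and $J$ contains the singletons.
It is a $\kappa$-complete ideal, since we may intersect the clubs and take $\lambda$ above the number of sets involved.
By Solovay \cite{Sol71}, a cardinal carrying such an ideal that is $\kappa$-saturated is weakly Mahlo.
So $J$ is not $\kappa$-saturated, and there are pairwise disjoint sets $A_\sigma\notin J$ for $\sigma\in{}^{<\omega}\kappa$.

Let $F$ be a club of singular cardinals closed under $\lambda\mapsto\chi(\lambda)$.
We first define a set $C^0_\eta$ for each $\eta<\kappa$.

$\br$ If $\eta\notin\acc(F)$, let $C^0_\eta$ be closed and cofinal in $\eta$, with no elements below $\sup(\acc(F)\cap\eta)$.

$\br$ If $\eta\in\acc(F)$, put $\chi_\eta:=\min(F\setminus(\cf(\eta)+1))$, so that $\chi_\eta^+<\eta$.
Let $X_0:=e_\eta\cup\{\eta\}$, let
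$$X_{k+1}:=\cl\Big(X_k\cup\bigcup\{h_\delta\mid\delta\in X_k,\ \omega<\cf(\delta)<\chi_\eta\}\Big),$$
and let $C^0_\eta:=\cl(\bigcup_{k<\omega}X_k)\cap(\chi_\eta^+,\eta)$. This set has size at most $\chi_\eta$.

Now put $C_\eta:=C^0_\eta[\sigma,0]$ if $\eta\in A_\sigma$, and $C_\eta:=C^0_\eta$ if $\eta$ is in no $A_\sigma$.
The sequence is weakly coherent because $\kappa$ is a strong limit.
If $\delta\in\acc(F)$, $\eta\ge\delta$ and $C_\eta\cap\delta\neq\emptyset$, then $\eta\in\acc(F)$ and $\otp(C_\eta)<\chi_\eta^+<\delta$.
So Fact~\ref{tree}(2) applies.

To verify strong confluence, let $\vec b$, $\sigma$ and a club $D\s\acc(F)$ be given.
As $A_\sigma\notin J$, pick $\delta\in D\cap E^\kappa_{>\omega}$ with $\sup\{\cf(\gamma)\mid\gamma\in h_\delta\cap D\cap A_\sigma\}=\delta$.
For $\beta\in b_\delta$, let $\epsilon_\beta$ and $\eta=\eta_\beta$ be given by Lemma~\ref{last} for $\delta\le\beta$.
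As $\sup(C_\eta\cap\delta)=\delta$, we have $\eta\in\acc(F)$, $\chi_\eta^+<\delta$, and $\cf(\delta)\le\chi_\eta$.
The last inequality is strict because $\chi_\eta$ is singular.
Having uncountable cofinality, $\delta$ belongs to one of the closed sets $X_k$ used for $\eta$.
So every element of $h_\delta$ above $\chi_\eta^+$ is in $C_\eta$.

Since $b_\delta$ is countable, there is a $\gamma\in h_\delta\cap D\cap A_\sigma$ whose cofinality exceeds $\epsilon_\beta$ and $\chi_{\eta_\beta}^+$ for all $\beta\in b_\delta$.
For each such $\beta$, we get that $\gamma\in C_{\eta_\beta}$ and that $C_{\eta_\beta}\cap\gamma$ is bounded in $\gamma$.
Thus, for all large $\xi<\gamma$, the walk from $\beta$ to $\xi$ reaches $\eta_\beta$ and then steps to $\gamma$.
As $\cf(\gamma)>\omega$, it follows that $\gamma\in\Gamma_\epsilon(\vec b)$ for some $\epsilon<\gamma$.
Also, $\gamma$ is $\sigma$-marked.
Since $D$ was arbitrary, there are stationarily many such $\gamma$, and Fodor's lemma stabilizes $\epsilon$.
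\end{proof}

\subsection{From a Countryman line}
In this subsection, $\mu$ is singular and $\kappa=\mu^+$.
Fix a strictly increasing sequence $\langle\mu_i\mid i<\cf(\mu)\rangle$ of infinite cardinals converging to $\mu$.
For a map $d$ defined on the pairs $\alpha\le\beta<\kappa$, write
$$d_\beta:=\langle d(\alpha,\beta)\mid\alpha<\beta\rangle,\qquad K^i_\beta:=\{\alpha<\beta\mid d(\alpha,\beta)\le i\},$$
and for $\xi\le\beta$, write $\nxt_i(\xi,\beta):=\min((K^i_\beta\cup\{\beta\})\setminus\xi)$.

\begin{lemma}\label{subadditive}
If a $\kappa$-Countryman line exists, then there is a map $d$ with values in $\cf(\mu)$ and with $d(\beta,\beta)=0$, such that for every $i<\cf(\mu)$:
\begin{enumerate}[(1)]
\item if $\beta\le\gamma$ and $d(\beta,\gamma)\le i$, then $K^i_\beta=K^i_\gamma\cap\beta$;
\item $|K^i_\beta|\le\mu_i$ for all $\beta$;
\item $X_{i,\alpha}:=\{d_\beta\restriction\alpha\mid\beta\ge\alpha,\ d(\alpha,\beta)\le i\}$ has size at most $\mu_i$ for all $\alpha$;
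\item for every cofinal $B$, there is an $\epsilon$ such that $\{\nxt_i(\epsilon,\beta)\mid\beta\in B\setminus\epsilon\}$ is cofinal.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=(\kappa,<_L)$ be Countryman, with $L\times L$ covered by the chains $\langle R_\nu\mid\nu<\mu\rangle$.
A \emph{model} will mean an $M\prec H_{\kappa^+}$ of size $\mu$ that includes $\mu+1$ and has these objects as elements.
For $x,y\in L\setminus M$, let $x\equiv_My$ iff no element of $L\cap M$ lies between them.

\begin{claim}\label{classes}
If $(x,y),(x',y')\in R_\nu$ and all four points are outside $M$, then $x\equiv_Mx'$ iff $y\equiv_My'$.
In particular, $\equiv_M$ has at most $\mu$ classes.
\end{claim}
\begin{proof}
Suppose that $y<_Lz<_Ly'$ with $z\in M$.
The set $X:=\{v\mid\exists w<_Lz\,[(v,w)\in R_\nu]\}$ is in $M$, contains $x$, and is bounded above by $x'$.
As $L$ is Aronszajn, $X$ has a cofinal subset of size at most $\mu$, and hence $X\cap M$ is cofinal in $X$.
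So $x\not\equiv_Mx'$. The converse is symmetric.

Finally, for a fixed $x\notin M$, the class of a point $y\notin M$ is determined by any $\nu$ such that $(x,y)\in R_\nu$.
\end{proof}

Thus, for each model, some class has size $\kappa$.
Its cofinality and coinitiality are at most $\mu$, so it contains an interval of size $\kappa$.
Recursively choose an increasing sequence of models $N_\alpha$, and points $x_\alpha<_Ly_\alpha$ in $N_{\alpha+1}$, such that $[x_\alpha,y_\alpha]$ has size $\kappa$ and misses $N_\alpha$.
Any two of these intervals are disjoint or strictly nested, and the pairs of endpoints of strictly nested intervals cannot lie in one chain.
Passing to a subsequence, we get increasing models $\langle M_\alpha\mid\alpha<\kappa\rangle$ and pairwise disjoint intervals $I_\alpha$ of size $\kappa$ with endpoints in $M_\alpha$.
Write $\equiv_\alpha$ for $\equiv_{M_\alpha}$, and pick $z_\alpha\in I_\alpha\setminus M_\alpha$.
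Then $z_\alpha\not\equiv_\alpha z_\beta$ whenever $\alpha<\beta$.

An \emph{$(\alpha,i)$-path} is a finite sequence in $L\setminus M_\alpha$ in which each consecutive pair is related by $\equiv_\alpha$, by $R_\nu$, or by $R_\nu^{-1}$, for some $\nu<\mu_i$.
Its \emph{type} lists the relations used, with one symbol standing for all the relations $\equiv_\alpha$.
There are $\mu_i$ many types.
For $\alpha\le\beta$, a $(\beta,i)$-path is an $(\alpha,i)$-path of the same type.
By Claim~\ref{classes}, two $(\alpha,i)$-paths with the same type and the same first point have $\equiv_\alpha$-equivalent last points.

Let $d(\alpha,\beta)$ be the least $i$ such that an $(\alpha,i)$-path joins $z_\alpha$ and $z_\beta$.

(1) For $\alpha<\beta$, an $(\alpha,i)$-path joins $z_\beta$ and $z_\gamma$. So $z_\alpha$ is joined to one of them iff it is joined to the other.

(2) To each $\alpha\in K^i_\beta$, assign the type of an $(\alpha,i)$-path from $z_\beta$ to $z_\alpha$.
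If $\alpha<\alpha'$ were assigned the same type, then we would have $z_\alpha\equiv_\alpha z_{\alpha'}$.

(3) The type of an $(\alpha,i)$-path from $z_\alpha$ to $z_\beta$ determines the $\equiv_\alpha$-class of $z_\beta$, and this class determines $d_\beta\restriction\alpha$.

(4) For $\gamma\in E^\kappa_{\mu_i^+}$, pick $\beta_\gamma\in B\setminus\gamma$.
By (2) and Fodor's lemma, there is an $\epsilon$ such that $K^i_{\beta_\gamma}\cap\gamma\s\epsilon<\gamma$ for stationarily many $\gamma$.
For each of these, $\nxt_i(\epsilon,\beta_\gamma)\ge\gamma$.
\end{proof}

\begin{thm}\label{singular}
If $\omega<\cf(\mu)<\mu$ and a $\mu^+$-Countryman line exists, then there is a weakly coherent, $\mu$-bounded and confluent $C$-sequence over $\mu^+$.
\end{thm}
\begin{proof}
Let $d$ be given by Lemma~\ref{subadditive}. Put
$$P_\beta:=\{\xi<\beta\mid d(\xi,\beta)\le d(\zeta,\beta)\text{ for all }\zeta\in[\xi,\beta)\},\qquad C_\beta:=\cl(P_\beta)\cap\beta.$$
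Let $\alpha<\beta$, and let $j$ be the least value of $d_\beta$ on $[\alpha,\beta)$.
Any point of $[\alpha,\beta)$ where this value is taken lies in $P_\beta$, so $C_\beta$ is cofinal in $\beta$.
The set $P_\beta\cap\alpha$ is contained in $K^j_\beta$, and it is determined by $j$ and $d_\beta\restriction\alpha$.
So by Clauses (2) and~(3) of the lemma, $\vec C$ is $\mu$-bounded and weakly coherent.

\begin{claim}
If $\epsilon+1<\alpha\le\beta$, $d(\alpha,\beta)\le i$ and $K^i_\alpha\s\epsilon$, then $\beta\rhd^p_{\epsilon+1}\alpha$ for some $p$.
\end{claim}
\begin{proof}
By induction on $\beta$, the case $\beta=\alpha$ being trivial.
For $\beta>\alpha$, we have $P_\beta\cap\alpha\s K^i_\beta\cap\alpha=K^i_\alpha\s\epsilon$.
So for every $\xi\in(\epsilon,\alpha)$, the walk from $\beta$ to $\xi$ first steps to $\beta':=\min(P_\beta\setminus\alpha)$, and records $\otp(C_\beta\cap(\epsilon+1))$.
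Let $\zeta$ minimize $d_\beta$ on $[\alpha,\beta)$.
Then $\zeta\in P_\beta$, so $\beta'\le\zeta$ and $d(\beta',\beta)\le d(\zeta,\beta)\le i$.
Hence $d(\alpha,\beta')\le i$, and the induction hypothesis applies to $\beta'$.
\end{proof}

Let $\vec b$ be a selection.
As $\cf(\mu)>\omega$, there are an $i<\cf(\mu)$ and a cofinal $B$ such that $d(\delta,\beta)\le i$ for all $\delta\in B$ and $\beta\in b_\delta$.
Let $\epsilon$ be given by Lemma~\ref{subadditive}(4).
For $\delta\in B\setminus\epsilon$, the ordinal $\alpha:=\nxt_i(\epsilon,\delta)$ satisfies $K^i_\alpha=K^i_\delta\cap\alpha\s\epsilon$, and $d(\alpha,\beta)\le i$ for all $\beta\in b_\delta$.
By the claim, $\Gamma_{\epsilon+1}(\vec b)$ is cofinal.
\end{proof}

\section{Singular cardinals with $2^\mu=\mu^+$}\label{sec7}
In this section, $\mu$ is singular and $\kappa=\mu^+=2^\mu$.
Both constructions attach labels to the steps of a walk, each label being chosen subject to fewer than $\mu$ constraints.

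\subsection{Countable cofinality}
\begin{thm}\label{countable}
If $\cf(\mu)=\omega$ and a $\kappa$-Countryman line exists, then some $\kappa$-Aronszajn line has no $\kappa$-Countryman subline.
\end{thm}
\begin{proof}
We use the map $d$ and the notation of Lemma~\ref{subadditive}.
Enumerate $H_\kappa$ as $\langle F_\zeta\mid\zeta<\kappa\rangle$.
For $n<\omega$ and $\alpha<\kappa$, the following two sets have size at most $\mu_{n+1}$:
\begin{align*}
Y_{n,\alpha}&:=\bigcup\{K^n_\delta\mid\delta\in\cl(K^{n+1}_\alpha)\},\\
W_{n,\alpha}&:=\{s\restriction\ssup(K^n_\alpha)\mid s\in X_{n,\alpha}\}\times{}^n\mu_{n+1}.
\end{align*}
So we may fix an injection $h_{n,\alpha}:X_{n,\alpha}\rightarrow\mu_{n+1}^+$ whose image is contained in every club of $\mu_{n+1}^+$ of the form $F_\zeta(w,w')$, where $\zeta\in Y_{n,\alpha}$ and $w,w'\in W_{n,\alpha}$.

Define $u_\beta:\beta\rightarrow{}^{<\omega}\mu$ by letting $u_\beta(\xi)$ have length $d(\xi,\beta)$, with
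$$u_\beta(\xi)(i):=h_{i,\alpha}(d_\beta\restriction\alpha),\quad\text{where }\alpha:=\nxt_i(\xi,\beta).$$
For $\xi<\beta$ and $n\le d(\xi,\beta)$, the \emph{state} of $\beta$ at $(n,\xi)$ is the pair $(d_\beta\restriction\xi,u_\beta(\xi)\restriction n)$.
Note that a state determines $n$ and $\xi$.
Say that $\beta$ \emph{opens} at $(n,\xi)$ iff $\xi<\beta$, $n<d(\xi,\beta)$ and $\xi=\ssup(K^n_\beta\cap\xi)$.

\begin{claim}\label{state}
If $\beta$ opens at $(n,\xi)$, or if $n=d(\xi,\beta)$, then the state of $\beta$ at $(n,\xi)$ determines $u_\beta\restriction\xi$.
\end{claim}
\begin{proof}
Let $\zeta<\xi$, $i<d(\zeta,\beta)$ and $\alpha:=\nxt_i(\zeta,\beta)$.
From $d_\beta\restriction\xi$ we can tell whether $\alpha<\xi$, and if so, we can compute $u_\beta(\zeta)(i)$.
Otherwise, $\alpha=\nxt_i(\xi,\beta)$, and there are two cases.

$\br$ If $i<n$, then $u_\beta(\zeta)(i)=u_\beta(\xi)(i)$.

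$\br$ If $i\ge n$, then $K^n_\beta$ misses $[\zeta,\xi)$, so $\beta$ does not open at $(n,\xi)$.
Thus $n=d(\xi,\beta)$, $\alpha=\xi$, and $u_\beta(\zeta)(i)=h_{i,\xi}(d_\beta\restriction\xi)$.
\end{proof}

By Lemma~\ref{subadditive}(2),(3), the initial segments of the $d_\beta$'s form a $\kappa$-Aronszajn tree.
By the claim, and since $|u_\beta(\xi)|=d_\beta(\xi)$, so do those of the $u_\beta$'s.
Hence $(\{u_\beta\mid\beta<\kappa\},<_\lex)$ is a $\kappa$-Aronszajn line.
Towards a contradiction, suppose that $\{u_\beta\mid\beta\in B\}$ is Countryman for some cofinal $B$.

On each level of the first tree, some node is extended by $d_\beta$ for cofinally many $\beta\in B$.
As there is no cofinal branch, some level $\epsilon^*$ has two such nodes.
So there are an $n^*<\omega$ and a set $R$ of pairs $\beta<\beta'$ from $B\setminus\epsilon^*$, whose first coordinates form a cofinal set, such that:
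\begin{itemize}
\item $d_\beta\restriction\epsilon^*\neq d_{\beta'}\restriction\epsilon^*$ and $d(\beta,\beta')\le n^*$ for all $(\beta,\beta')\in R$;
\item $\{(u_\beta,u_{\beta'})\mid(\beta,\beta')\in R\}$ is a chain.
\end{itemize}
For $(\beta,\beta')\in R$ and $n\ge n^*$, we have $K^n_{\beta'}\cap(\beta+1)=K^n_\beta\cup\{\beta\}$.
So if $\beta$ opens at $(n,\xi)$, then so does $\beta'$, and $\nxt_n(\xi,\beta)=\nxt_n(\xi,\beta')$.

For two states $w,w'$ at the same $(n,\xi)$, with $n\ge n^*$, let $Q(w,w')$ be the set of all pairs $(u_\beta(\xi)(n),u_{\beta'}(\xi)(n))$ such that $(\beta,\beta')\in R$, and $\beta,\beta'$ open at $(n,\xi)$ with states $w,w'$ respectively.

\begin{claim}
There is a club $F(w,w')$ in $\mu_{n+1}^+$ such that no pair of distinct elements of $F(w,w')$ belongs to $Q(w,w')$.
\end{claim}
\begin{proof}
By Claim~\ref{state}, if $\beta$ and $\gamma$ open at $(n,\xi)$ with the same state, and $u_\beta(\xi)(n)<u_\gamma(\xi)(n)$, then $u_\beta<_\lex u_\gamma$.
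So $Q(w,w')$ is a chain in $\mu_{n+1}^+\times\mu_{n+1}^+$.
Such a chain has at most one unbounded vertical section and at most one unbounded horizontal section.
Take the club of ordinals $a$ that lie above the indices of these sections, and that include every bounded section with index below $a$.
\end{proof}

For each $\epsilon<\kappa$, the restriction of $F$ to the states with $\xi\le\epsilon$ belongs to $H_\kappa$, so it equals $F_{\zeta(\epsilon)}$ for some $\zeta(\epsilon)<\kappa$.
For each $m<\omega$, let $\epsilon_m$ be given by Lemma~\ref{subadditive}(4) for $i:=m$ and the set of first coordinates of $R$.
Fix $\delta\in E^\kappa_{\omega_1}$ that is closed under $\epsilon\mapsto\zeta(\epsilon)$ and lies above $\epsilon^*$ and all the $\epsilon_m$'s.

For each $m$, choose $(\beta_m,\beta'_m)\in R$ with $\nxt_m(\epsilon_m,\beta_m)>\delta$.
Then $\beta_m>\delta$ and $\delta\notin\cl(K^m_{\beta_m})$.
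Let $n_m\ge m$ be the largest $n$ such that $\delta\notin\cl(K^n_{\beta_m})$, and let $\xi_m:=\ssup(K^{n_m}_{\beta_m}\cap\delta)$.
Then $\xi_m<\delta$, and $\beta_m$ opens at $(n_m,\xi_m)$.
As $\cf(\delta)>\omega$, the ordinal $\zeta:=\zeta(\sup_m\xi_m)$ is below $\delta$.

Fix $m\ge\max\{n^*,d(\zeta,\delta)\}$, and drop the subscript $m$.
Let $\alpha:=\nxt_n(\xi,\beta)$, so that $\alpha>\delta$ and $\xi=\ssup(K^n_\alpha)$.
The states $w,w'$ of $\beta,\beta'$ at $(n,\xi)$ lie in $W_{n,\alpha}$, because the labels with index $i<n$ are below $\mu_{i+1}^+\le\mu_{n+1}$.
Also, $K^{n+1}_\alpha=K^{n+1}_\beta\cap\alpha$, so $\delta\in\cl(K^{n+1}_\alpha)$ by the maximality of $n$.
As $\zeta\in K^n_\delta$, we get $\zeta\in Y_{n,\alpha}$.

Thus the image of $h_{n,\alpha}$ is contained in $F_\zeta(w,w')=F(w,w')$.
Since $\alpha>\epsilon^*$, the ordinals $h_{n,\alpha}(d_\beta\restriction\alpha)$ and $h_{n,\alpha}(d_{\beta'}\restriction\alpha)$ are distinct.
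But they form a pair in $Q(w,w')$. This is a contradiction.
\end{proof}

\subsection{No small basis}
\begin{thm}\label{diamond}
If a special $\kappa$-Aronszajn tree exists, then for any $\kappa$ many linear orders of size $\kappa$, there is a special $\kappa$-Aronszajn line into which none of them embeds.
\end{thm}
\begin{proof}
List the orders as $\langle(\kappa,<_\zeta)\mid\zeta<\kappa\rangle$.
By Jensen \cite{Jen72}, there is a weakly coherent $\mu$-bounded $C$-sequence over $\kappa$.
We may assume that $|C_\eta|<\mu$ for all $\eta$.
Indeed, if $\otp(C_\eta)=\mu$, keep only the points whose positions lie in a fixed club of $\mu$ of order-type $\cf(\mu)$.

By Shelah \cite{She10}, $2^\mu=\kappa$ implies $\diamondsuit(\kappa)$.
So there is a sequence $\langle(\zeta_\delta,\pi_\delta)\mid\delta<\kappa\rangle$ such that for all $\zeta<\kappa$ and $\pi:\kappa\rightarrow H_\kappa$, stationarily many $\delta$ satisfy $(\zeta_\delta,\pi_\delta)=(\zeta,\pi\restriction\delta)$.

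Let $\delta\in\acc(\kappa)$.
Call $b:\delta\rightarrow{}^{<\omega}\kappa$ a \emph{left limit} iff for every $\xi<\delta$, we have $b\restriction\xi\s\pi_\delta(y)$ for all $y$ in some nonempty $<_{\zeta_\delta}$-final segment of $\{y\in\delta\mid y<_{\zeta_\delta}\delta\}$.
Define \emph{right limits} symmetrically. There is at most one of each.
Let $N_\delta$ be the set of $\nu$ for which there are a left or right limit $b$ and an $l<\omega$ such that $b(\xi)(l)=\nu$ for all large $\xi<\delta$.
This set is countable. Put $N_\delta:=\emptyset$ for the other $\delta$, and choose
$$h(\eta)\in\mu\setminus\bigcup\{N_\delta\mid\delta\in C_\eta\cup\{\eta\}\}.$$

If $\beta=\eta_0>\dots>\eta_l>\xi$ is the walk from $\beta$ to $\xi$, let
$$u_\beta(\xi):=\langle h(\eta_0),\otp(C_{\eta_0}\cap\xi),\dots,h(\eta_l),\otp(C_{\eta_l}\cap\xi)\rangle.$$
Let $T$ be the tree of initial segments of the $u_\beta$'s.
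For a fixed $\epsilon$, the node $u_\beta\restriction\epsilon$ is determined by the finite sequence of pairs $(h(\eta),C_\eta\cap\epsilon)$ along the walk from $\beta$ to $\epsilon$.
So the levels of $T$ have size at most $\mu$.
Erasing the labels is a strictly increasing map from $T$ to the special tree $T(\rho_0)$.
Hence $T$ is a special $\kappa$-Aronszajn tree.

Suppose that $\pi$ embeds $(\kappa,<_\zeta)$ into $(T,<_\lex)$.
For club many $\delta$, the node $\pi(\delta)$ has height at least $\delta$, and every node of height less than $\delta$ with an extension in $\pi[\kappa]$ has one in $\pi[\delta]$.
Pick such a $\delta\in\acc(\kappa)$ with $(\zeta_\delta,\pi_\delta)=(\zeta,\pi\restriction\delta)$, and put $b:=\pi(\delta)\restriction\delta$.
For each $\xi<\delta$, there is a $y_\xi\in\delta$ with $b\restriction\xi\s\pi(y_\xi)$.
For cofinally many $\xi<\delta$, the points $y_\xi$ lie on the same $<_\zeta$-side of $\delta$.
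As the set of extensions of a node is convex, $b$ is a left or a right limit.

Write $b=u_\beta\restriction\delta$, and let $\eta$ and $p$ be given by Lemma~\ref{last} for $\delta\le\beta$.
Then $b(\xi)(2|p|)=h(\eta)$ for all large $\xi<\delta$, so $h(\eta)\in N_\delta$.
As $\delta\in C_\eta\cup\{\eta\}$, this contradicts the choice of $h(\eta)$.
\end{proof}

\section{Putting it all together}\label{sec8}
We begin with Theorem~\ref{thma}.

\begin{cor}\label{cora}
If $\kappa\ge\aleph_2$ is the successor of a regular cardinal or is strongly inaccessible, then the following are equivalent:
\begin{enumerate}[(1)]
\item A special $\kappa$-Aronszajn tree exists;
\item Some $T(\rho_0)$ is a special $\kappa$-Aronszajn tree satisfying $T(\rho_0)\nmeetarrow[\kappa]^n_\kappa$ for all positive $n<\omega$;
\item Every basis for the special $\kappa$-Aronszajn lines has size $2^\kappa$.
\end{enumerate}
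\end{cor}
\begin{proof}
$(1)\implies(2)$: There are two cases.

$\br$ If $\kappa=\mu^+$ with $\mu$ regular, then by \cite{Jen72} there is a weakly coherent $\mu$-bounded $C$-sequence.
No element of $\Sigma:=E^\kappa_\mu$ lies in any $\acc(C_\eta)$.
Now apply Fact~\ref{tree}(2), Theorem~\ref{coherent} and Theorem~\ref{colouring}(2).

$\br$ If $\kappa$ is strongly inaccessible, then by \cite{Tod87}, the existence of a special tree implies that $\kappa$ is not Mahlo.
Now apply Theorems \ref{inaccessible} and~\ref{colouring}(2).

$(2)\implies(3)$: Fact~\ref{lines} and Lemma~\ref{far} give $2^\kappa$ many pairwise far special lines, and each member of a basis embeds into at most one of them.

$(3)\implies(1)$: If (1) fails, then the empty set is a basis.
\end{proof}

Next is Theorem~\ref{thmb}.

\begin{cor}\label{corb}
Suppose that $\mu$ is uncountable, and that $\cf(\mu)>\omega$ or $2^\mu=\mu^+$.
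If $\mu^+$-Aronszajn lines exist, then one of them has no $\mu^+$-Countryman subline.
\end{cor}
\begin{proof}
We may assume that a $\mu^+$-Countryman line exists, and by Fact~\ref{IR}(2), that $\mu$ is singular.
If $\cf(\mu)>\omega$, then Theorem~\ref{singular}, Fact~\ref{tree} and Theorem~\ref{colouring}(1) give a special $\mu^+$-Aronszajn tree $T$ with $T\nmeetarrow[\mu^+]^2_\omega$.
Lemma~\ref{far} then provides $2^{\aleph_0}$ many pairwise far lines as required.
If $\cf(\mu)=\omega$, use Theorem~\ref{countable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
A $\square(\kappa)$-sequence is a $C$-sequence such that $C_\eta\cap\gamma=C_\gamma$ for all $\gamma\in\acc(C_\eta)$, and such that no club $D\s\kappa$ satisfies $D\cap\gamma=C_\gamma$ for all $\gamma\in\acc(D)$.
It is weakly coherent, since each $C_\eta\cap\epsilon$ is the union of a finite set and some $C_\gamma$ with $\gamma\le\epsilon$.
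It is nontrivial, since otherwise, for some club $E$, the set $D:=\bigcup_{\gamma\in\acc(E)}C_\gamma$ would be a club of the forbidden kind.
Apply Theorem~\ref{coherent} with $\Sigma:=E^\kappa_{\omega_1}$, followed by Theorem~\ref{colouring}(2) and Lemma~\ref{far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmd}]
The second bullet follows from Corollary~\ref{corb}.
The first follows from Corollary~\ref{cora}, unless $\kappa$ is the successor of a singular cardinal.
In that case, Theorem~\ref{diamond} shows that every basis has size at least $\kappa^+=2^\kappa$.
\end{proof}

\end{document}
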